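\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{qns}[thm]{Question}
\newtheorem*{alg}{Algorithm for partitioning into independent $t$-sets}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}

\title{$K_t^k$-factors in hypergraphs via random independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $t>k\ge3$ and $n$ divisible by $t$, let $t^k(n,t)$ be the least minimum codegree that forces a $K_t^k$-factor in a $k$-graph on $n$ vertices. Lo and Markstr\"om asked how this threshold depends on $t$. For fixed $k$ and large $n$, the quantity $1-t^k(n,t)/n$ is known to be $O(\log t/t^{k-1})$, and Delcourt, Henderson, Lesgourgues and Postle recently proved that it is $\Omega((\log t)^{1-1/(k-1)}/t^{k-1})$.

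We show that the correct order is $\log t/t^{k-1}$. More precisely,
\[
t^k(n,t)\le\Big(1-(k-2-\gamma)\tbinom{t-1}{k-1}^{-1}\log t\Big)n
\]
for all $\gamma>0$, all $t\ge t_0(k,\gamma)$ and every $n$ divisible by $t$. The constant $k-2$ is within a factor $k$ of best possible. We also prove a conjecture of Dhawan, Methuku and Vo on colouring linear hypergraphs in the case when the order is polynomial in the maximum degree, which includes all Steiner triple systems.
\end{abstract}

\section{Introduction}\label{sec:intro}

A family of vertex-disjoint copies of a graph $F$ that covers every vertex of a host graph is called an \emph{$F$-factor}. Hajnal and Szemer\'edi~\cite{HS} proved that minimum degree $(1-1/t)n$ forces a $K_t$-factor in a graph on $n$ vertices whenever $t\mid n$. Slightly unbalanced complete $t$-partite graphs show that this is sharp. Thus each vertex may miss a proportion of about $1/t$ of the others, whether we want a $K_t$-factor or just one copy of $K_t$. We show that in hypergraphs, under a codegree condition, these two proportions still have the same order of magnitude.

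The edges of a \emph{$k$-graph} $H$ are $k$-element subsets ($k$-sets) of its vertex set $V(H)$. The \emph{degree} of a vertex set is the number of edges containing it. We write $\delta_l(H)$ and $\Delta_l(H)$ for the smallest and the largest degree of an $l$-set, and call $\delta_{k-1}(H)$ the \emph{minimum codegree}. A vertex set is \emph{independent} if it contains no edge. Let $K_t^k$ be the complete $k$-graph of order $t$. For $t\mid n$, let $t^k(n,t)$ be the least integer $d$ such that $\delta_{k-1}(H)\ge d$ guarantees a $K_t^k$-factor in every $k$-graph $H$ of order $n$. Logarithms are natural.

For large $n$, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} determined $t^k(n,k)$. The value of $t^3(n,4)$ was found by Lo and Markstr\"om~\cite{LM} asymptotically and by Keevash and Mycroft~\cite{KM} exactly. For general $t$, a theorem of Lu and Sz\'ekely~\cite{LS} gives $t^k(n,t)\le(1-c_k/t^{k-1})n$ with $c_k>0$. Using absorption, Lo and Markstr\"om~\cite{LM} obtained explicit bounds for all $t>k\ge 3$, among them
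\[
t^3(n,t)\le\Big(1-\frac2{t^2-3t+4}+o(1)\Big)n,\qquad
t^k(n,t)\le\Big(1-\tbinom{t-1}{k-1}^{-1}+o(1)\Big)n,
\]
the latter for $k\ge6$ and $t\ge(3+\sqrt5)k/2$. They asked how $t^k(n,t)$ behaves, and in particular whether $1-t^3(n,t)/n$ behaves like $\log t/t^2$ or like $1/t^2$.

Building on work of Kostochka, Mubayi and Verstra\"ete~\cite{KMV}, Lo and Zhao~\cite{LZ} showed that the codegree threshold for one copy of $K_t^k$ is $(1-\Theta_k(\log t/t^{k-1}))n$. This is a lower bound on $t^k(n,t)$. The best upper bound so far is due to Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP}, who proved that for large $n$ and some $c_k>0$,
\begin{align}
t^k(n,t)\le\Big(1-c_k\frac{(\log t)^{1-1/(k-1)}}{t^{k-1}}\Big)n.\label{eq:DHLP}
\end{align}
They left the order of the threshold open, and raised the possibility that \eqref{eq:DHLP} is tight. We prove that the lower bound gives the true order.

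In the complement of $H$, a $K_t^k$-factor becomes a partition into independent $t$-sets. Our main tool is the following theorem on such partitions.

\begin{thm}\label{thm:colour}
Let $k\ge3$ and $0<\eps<1/2$. There exists $q_0=q_0(k,\eps)$ such that the following holds for all integers $q\ge q_0$ and $q^\eps\le t\le q^{1/\eps}$. Let $G$ be a $k$-graph of order $qt$ with
\begin{align}
\Delta_1(G)&\le(1-\eps)q^{k-1}\log q,\label{eq:D1}\\
\Delta_j(G)&\le q^{k-j-\eps}\qquad\text{for }2\le j\le k-1,\label{eq:Dj}\\
\Delta_{k-1}(G)&\le q^{\eps/100}.\label{eq:Dk}
\end{align}
Then $V(G)$ can be partitioned into $q$ independent sets of size $t$.
\end{thm}

Conditions like \eqref{eq:Dj} appear in the work of Bennett and Bohman~\cite{BB} on random greedy independent sets. Under such conditions, Cooper and Mubayi~\cite{CM} obtain a proper colouring with $O_{k,\eps}(q)$ colours. What is new here is that the classes have equal size and that the leading constant is $1$. We first construct random independent sets of size slightly above $t$ in which each vertex appears with nearly a prescribed probability. We then use them as follows.

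\begin{alg}\hfill
\begin{itemize}
\item[1.] Set aside a small random set $R$, and let $U=V(G)\setminus R$.
\item[2.] Draw random independent sets one at a time. Each takes slightly fewer than $t$ unused vertices of $U$. It also contains some optional vertices of $R$, which it may share with other sets.
\item[3.] Cover the remainder of $U$ by a few independent $t$-sets whose other vertices lie in a small part $Q$ of $R$.
\item[4.] Use Hall's theorem to distribute the rest of $R$ among the sets from Step~2.
\end{itemize}
\end{alg}

Theorem~\ref{thm:colour} leads to our main result, in which $n$ is not required to be large in terms of $t$.

\begin{thm}\label{thm:main}
For every $k\ge3$ and $\gamma>0$ there exists $t_0=t_0(k,\gamma)$ such that the following holds whenever $t\ge t_0$ and $t\mid n$. Every $k$-graph $H$ of order $n$ with
\[
\delta_{k-1}(H)\ge n-k+1-(k-2-\gamma)\frac{\log t}{\binom{t-1}{k-1}}\,n
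\]
has a $K_t^k$-factor. In particular, $t^k(n,t)\le\big(1-(k-2-\gamma)\binom{t-1}{k-1}^{-1}\log t\big)n$.
\end{thm}

The coefficient of $\log t/t^{k-1}$ here tends to $(k-2)(k-1)!$. Even for a single copy of $K_t^k$, this improves on the coefficient $(1+o_k(1))(k-1)(k-3)!/3$ given in~\cite{LZ}.

For the lower bound we use a construction sketched by Lo and Zhao~\cite[Section~3]{LZ}. We include its short analysis so that the constants can be compared. Let $C_k=k(k-2)$ if $k$ is even and $C_k=2^{k-1}k(k-2)$ if $k$ is odd.

\begin{prp}\label{prp:lower}
Let $k\ge3$ and $\gamma>0$, and let $t$ be sufficiently large. Then, for all sufficiently large $n$ with $t\mid n$,
\[
t^k(n,t)\ge\Big(1-(C_k+\gamma)\frac{\log t}{\binom{t-1}{k-1}}\Big)n.
\]
For $n=t^{k-1}\lceil\log t\rceil$, this holds with $k(k-2)$ in place of $C_k$ for both parities of $k$.
\end{prp}

Therefore $t^k(n,t)=(1-\Theta_k(\log t/t^{k-1}))n$ for large $t$ and $n$. This settles the order of magnitude asked for in~\cite{LM} and~\cite{DHLP}. For example, when $t\ge t_0(\gamma)$ and $n$ is large,
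\[
\Big(1-(24+\gamma)\frac{\log t}{t^2}\Big)n\le t^3(n,t)\le\Big(1-(2-\gamma)\frac{\log t}{t^2}\Big)n.
\]

We also obtain a result on the chromatic number $\chi(G)$, the least number of independent sets that partition $V(G)$. A $k$-graph $G$ is \emph{linear} if $\Delta_2(G)\le1$.

\begin{cor}\label{cor:linear}
Let $k\ge3$, $\gamma>0$ and $C\ge1$, and let $\Delta$ be sufficiently large. Every linear $k$-graph $G$ with $\Delta_1(G)\le\Delta$ and at most $\Delta^C$ vertices satisfies
\[
\chi(G)\le(1+\gamma)\Big(\frac{(k-1)\Delta}{\log\Delta}\Big)^{1/(k-1)}.
\]
In particular, every Steiner triple system of order $n$ has chromatic number at most $(1+o(1))\sqrt{n/\log n}$.
\end{cor}

The order of this bound is due to Frieze and Mubayi~\cite{FM}. Dhawan, Methuku and Vo~\cite{DMV} proved the displayed inequality for $k$-graphs of girth at least $5$, and conjectured it for all linear $k$-graphs. They singled out Steiner triple systems, for which their bound is $(\sqrt7+o(1))\sqrt{n/\log n}$.

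\section{Layout of the paper and preliminaries}\label{sec:prelim}

This section contains notation and probabilistic tools. We construct the random independent sets in Section~\ref{sec:indep} and prove Theorem~\ref{thm:colour} in Section~\ref{sec:colour}. Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:factors} deduces Theorem~\ref{thm:main}. Corollary~\ref{cor:linear} is proved in Section~\ref{sec:remarks}.

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$ and identify a vertex $v$ with $\{v\}$. The indicator function of $X$ is $\one_X$, and $x=y\pm z$ means $|x-y|\le z$. For a function $w$ and a finite set $S$, put $w(S)=\sum_{x\in S}w(x)$ and $w^S=\prod_{x\in S}w(x)$.

From here until the end of Section~\ref{sec:colour}, we let $k,\eps,q,t,G$ be as in Theorem~\ref{thm:colour}, with $q$ sufficiently large. Set
\[
V=V(G),\quad n=qt,\quad L=\log q,\quad \eta=L^{-4},\quad r=\lceil L^6\rceil,\quad \zeta=\eps/100.
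\]
Asymptotic notation refers to $q\to\infty$ and is uniform in everything except $k$ and $\eps$. We write $\tO(x)$ for $O(L^{O(1)}x)$. An event is \emph{very likely} if it fails with probability $e^{-\Omega(L^2)}$. Since $n=q^{O(1)}$, an intersection of $n^{O(1)}$ very likely events is very likely.

Let $N(v)$ be the family of $(k-1)$-sets $f$ such that $f\cup v$ is an edge of $G$. For $w:V\to[0,\infty)$, put $\deg_w(v)=\sum_{f\in N(v)}w^f$. For every $v\in V$ and $Y\subseteq V$ with $|Y|\le3k$, we have
\begin{align}
\sum_{f\in N(v)}q^{-|f\setminus Y|}=O(L),\qquad
\sum_{\substack{f\in N(v)\\ f\cap Y\ne\emptyset,\ f\not\subseteq Y}}q^{-|f\setminus Y|}=O(q^{-\eps}).\label{eq:link}
\end{align}
To see this, group the terms according to $f\cap Y$. The empty intersection contributes at most $L$ by~\eqref{eq:D1}. Each intersection of size $j\in[k-2]$ contributes at most $\Delta_{j+1}(G)q^{-(k-1-j)}\le q^{-\eps}$ by~\eqref{eq:Dj}. Each intersection of size $k-1$ contributes at most $1$.

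\subsection{Probabilistic tools}

We use the following forms of the inequalities of Chernoff and Azuma (see~\cite{JLR}). Let $0<\theta\le1$. If $X$ is hypergeometric or a sum of independent indicators, then
\begin{align*}
\PP(X\ge(1+\theta)\mu)&\le e^{-\theta^2\mu/3}\qquad\text{if }\EE X\le\mu,\\
\PP(X\le(1-\theta)\mu)&\le e^{-\theta^2\mu/2}\qquad\text{if }\EE X\ge\mu.
\end{align*}
By coupling, the second bound also holds with $\mu=mp$ for a sum of $m$ indicators each of which, given the earlier ones, equals $1$ with probability at least $p$. A sum of $m$ martingale differences, each at most $c$ in absolute value, has absolute value at least $x$ with probability at most $2e^{-x^2/(2mc^2)}$.

Suppose that each of $l$ events has probability at least $\rho$, where $l\rho\le1/2$, and that any two of them occur together with probability at most $\kappa$. Since $(1-\rho)^l\ge1-l\rho\ge1/2$, Bonferroni's inequality gives
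\begin{align}
\PP(\text{none occurs})\le1-l\rho+\tbinom l2\kappa\le(1-\rho)^l(1+l^2\kappa).\label{eq:none}
\end{align}

The next lemma is a version of the moment argument of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}. It does not need independence.

\begin{lma}\label{lma:tail}
Let $1\le h\le2k$, let $\Omega$ be a finite set and let $\pi:\Omega\to[0,\infty)$. Let $\xi:\Omega\to[0,B]$ be a random function with $\EE\xi^S\le2\pi^S$ whenever $|S|\le hr$. Let $\mathcal F$ be a finite family, with repetitions allowed, of subsets of $\Omega$ of size at most $h$. Suppose that $M\ge0$ and $M'>0$ satisfy
\[
\sum_{F\in\mathcal F}\pi^F\le M\qquad\text{and}\qquad
B^{|Z|}\sum_{F\in\mathcal F:\,F\supseteq Z}\pi^{F\setminus Z}\le M'\quad\text{for all }\emptyset\ne Z\subseteq\Omega.
\]
Then, with probability at least $1-2e^{-L^2/2}$,
\[
\sum_{F\in\mathcal F}\xi^F\le(1+\eta)\big(M+(hr)^hM'\big)=(1+\eta)M+\tO(M').
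\]
\end{lma}

\begin{proof}
Let $X=\sum_F\xi^F$. Given $F_1,\dots,F_r\in\mathcal F$, put $Z_i=F_i\cap\bigcup_{j<i}F_j$. Then
\[
\EE\prod_{i\in[r]}\xi^{F_i}\le\EE\,\xi^{F_1\cup\dots\cup F_r}\prod_{i\in[r]}B^{|Z_i|}\le2\prod_{i\in[r]}B^{|Z_i|}\pi^{F_i\setminus Z_i}.
\]
For fixed $F_1,\dots,F_{i-1}$ there are at most $(hr)^h$ nonempty possibilities for $Z_i$. So the sum of the $i$th factor over $F_i$ is at most $M+(hr)^hM'$. Summing over $F_r,\dots,F_1$ in turn gives $\EE X^r\le2(M+(hr)^hM')^r$. The lemma follows from Markov's inequality, as $(1+\eta)^{-r}\le e^{-L^2/2}$.
\end{proof}

\section{Random independent sets}\label{sec:indep}

Put $\lambda=(1-\eps/3)L$. We call $w:V\to[0,\infty)$ \emph{admissible} if
\begin{itemize}
\item every nonzero value of $w$ lies in $[1/n,L^{12}/q]$,
\item $w(V)$ is an integer in $[t,2t]$, and
\item $\deg_w(v)\le\lambda$ for all $v\in V$.
\end{itemize}

\begin{lma}\label{lma:indep}
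If $w$ is admissible, then there is a random independent set $I$ of $G$ of size exactly $w(V)$ such that
\[
\PP(v\in I)\ge(1-\eta)w(v)\qquad\text{and}\qquad\PP(S\subseteq I)\le(1+\eta)^{|S|}w^S
\]
for all $v\in V$ and all $S\subseteq V$ with $|S|\le kr$.
\end{lma}

We first outline the proof. As in~\cite{BB}, we repeatedly add a random available vertex to $I$. We also discard available vertices at random, so that in each step they all disappear with the same predetermined probability. Such equalising coin flips are a standard device (see~\cite{MR}), and a related regularisation is used in~\cite{CJMS}. As long as any two available vertices have few common conflicts, vertices disappear almost independently. By Lemma~\ref{lma:tail}, this near independence in turn keeps the numbers of conflicts small.

\begin{proof}[Proof of Lemma~\ref{lma:indep}]
Let $T=w(V)$. Set $p_0=q^{1-3\zeta}$ and, for $0\le i<T$,
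\[
\rho_i=\frac{1+(k-1)\lambda(i/T)^{k-2}}T,\qquad p_{i+1}=(1-\rho_i)p_i.
\]
We have $1/T\le\rho_i=O(L/T)$, $\sum\rho_i\le\lambda+1$ and $\sum\rho_i^2=o(1)$. Hence
\begin{align}
p_i\ge p_0e^{-\lambda-2}=e^{-2}q^{\eps/3-3\zeta}\ge q^{\eps/4}\qquad\text{for }0\le i\le T.\label{eq:p}
\end{align}

Call distinct vertices $u,v$ \emph{twins} if $|N(u)\cap N(v)|>q^{k-1-\zeta}$. For each $v$ we have $\sum_{u\ne v}|N(u)\cap N(v)|\le\Delta_1(G)\Delta_{k-1}(G)$. So $v$ has at most $Lq^{2\zeta}$ twins, by \eqref{eq:D1} and~\eqref{eq:Dk}. Form a set $A'$ by including each vertex $v$ independently with probability $p_0w(v)\le L^{12}q^{-3\zeta}$. Let $A_0$ consist of the vertices of $A'$ with no twin in $A'$. For all $v\in V$ and $K\subseteq V$,
\begin{align}
\PP(v\in A_0)\ge(1-L^{13}q^{-\zeta})p_0w(v),\qquad\PP(K\subseteq A_0)\le p_0^{|K|}w^K.\label{eq:A0}
\end{align}
By Chernoff's bound, it is very likely that $|A'|=(1\pm\eta/20)p_0T$. By Lemma~\ref{lma:tail} with $B=M'=1$ and $M=L^{13}q^{-\zeta}p_0T$, it is very likely that $A'$ contains only $\tO(q^{-\zeta}p_0T)$ pairs of twins. Thus it is very likely that
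\begin{align}
|A_0|=(1\pm\eta/10)p_0T.\label{eq:A0size}
\end{align}

Starting from $I_0=\emptyset$, we construct $(I_{i+1},A_{i+1})$ from $(I_i,A_i)$ in step $i$, for $0\le i<T$. For $v\in A_i$, let $C_i(v)$ be the set of $z\in A_i\setminus v$ such that $\{v,z\}\cup S$ is an edge for some $(k-2)$-set $S\subseteq I_i$. Step $i$ is \emph{good} if all earlier steps are good and
\begin{itemize}
\item[(G1)] $|A_i|=(1\pm\eta/4)p_iT$,
\item[(G2)] $|C_i(v)|+1\le\rho_i|A_i|$ for all $v\in A_i$,
\item[(G3)] $|C_i(u)\cap C_i(v)|\le q^{-\zeta/2}p_i$ for all distinct $u,v\in A_i$.
\end{itemize}
This is determined before the step is carried out.

In a good step, choose $x_i\in A_i$ uniformly, put $I_{i+1}=I_i\cup x_i$, and delete $x_i$ and $C_i(x_i)$ from $A_i$. A vertex $v\in A_i$ is deleted in this way exactly when $x_i\in C_i(v)\cup v$, which has probability $\theta_v=(|C_i(v)|+1)/|A_i|\le\rho_i$. In addition, toss an independent coin for each $v\in A_i$, which deletes $v$ with probability $(\rho_i-\theta_v)/(1-\theta_v)\le\rho_i$. In a step that is not good, put $I_{i+1}=I_i$ and delete each vertex of $A_i$ independently with probability $\rho_i$. In both cases $A_{i+1}$ is what remains of $A_i$.

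By induction, $I_i$ is independent and disjoint from $A_i$, and $I_i\cup v$ is independent for every $v\in A_i$. Given the history, each vertex of $A_i$ is deleted in step $i$ with probability exactly $\rho_i$. Two given vertices of $A_i$ are both deleted with probability at most
\[
\frac{q^{-\zeta/2}p_i+2}{(1-\eta/4)p_iT}+3\rho_i^2\le\kappa:=\frac{3q^{-\zeta/2}}T,
\]
where we used \eqref{eq:p} and $T\ge q^\eps$. These statements hold whether or not the step is good.

\begin{clm}\label{clm:product}
If $0\le i\le T$ and $S,S'\subseteq V$ satisfy $|S|+|S'|\le2kr$, then
\[
\PP(S\subseteq I_i,\ S'\subseteq A_i)\le(1+\eta/4)\Big(\frac{(1+\eta/2)i}T\Big)^{|S|}p_i^{|S'|}w^Sw^{S'}.
\]
\end{clm}

\begin{proof}[Proof of claim]
We may assume that $S\cap S'=\emptyset$. Fix an injection $\tau:S\to\{0,\dots,i-1\}$. For $0\le j\le i$, let $K_j=S'\cup\{x\in S:\tau(x)\ge j\}$. Let $E_j$ be the event that $K_j\subseteq A_j$ and that each $x\in S$ with $\tau(x)<j$ is chosen in step $\tau(x)$. Note that $E_{j+1}\subseteq E_j$.

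If $j\notin\tau(S)$, then \eqref{eq:none} gives
\[
\PP(E_{j+1})\le\PP(E_j)\,(1-\rho_j)^{|K_{j+1}|}\big(1+\tO(\kappa)\big).
\]
If $j\in\tau(S)$, then step $j$ must be good and must choose a specified vertex. So (G1) gives
\[
\PP(E_{j+1})\le\PP(E_j)\frac{1+\eta/2}{p_jT}\le\PP(E_j)\frac{1+\eta/2}{p_jT}(1-\rho_j)^{|K_{j+1}|}\big(1+\tO(1/T)\big).
\]
Multiply these bounds, and bound $\PP(E_0)$ by~\eqref{eq:A0}. The error factors have product at most $\exp(\tO(\kappa T)+\tO(|S|/T))\le1+\eta/4$. Each $z\in S'$ contributes $p_0w(z)\prod_{j<i}(1-\rho_j)=p_iw(z)$. Each $x\in S$ contributes
\[
p_0w(x)\prod_{j<\tau(x)}(1-\rho_j)\cdot\frac{1+\eta/2}{p_{\tau(x)}T}=\frac{(1+\eta/2)w(x)}T.
\]
Summing over the at most $i^{|S|}$ choices of $\tau$ proves the claim.
\end{proof}

\begin{clm}\label{clm:good}
It is very likely that all steps are good.
\end{clm}

\begin{proof}[Proof of claim]
Fix $i<T$, and let $\Omega$ consist of two disjoint copies of $V$. On the first copy set $\xi=\one_{I_i}$ and $\pi=(1+\eta/2)(i/T)w$. On the second set $\xi=\one_{A_i}$ and $\pi=p_iw$. By Claim~\ref{clm:product}, we may apply Lemma~\ref{lma:tail} with $B=1$ and $h=2k$.

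For $z\in D\subseteq V$ with $|D|\le2k$, let $F(D,z)$ consist of $D\setminus z$ in the first copy and $z$ in the second. If $Z\subseteq F(D,z)$ has underlying vertex set $Y$, then $Y\subseteq D$ and, since $p_i\ge1$,
\begin{align}
\pi^{F(D,z)\setminus Z}=\tO\big(p_iq^{-|D\setminus Y|}\big).\label{eq:weight}
\end{align}
When $Y=D$ we use instead that the left side equals $1$.

First we consider (G2). Fix $v$, and let $\mathcal F$ consist of the sets $F(f,z)$ with $z\in f\in N(v)$. If $v\in A_i$, then $|C_i(v)|\le\sum_{F\in\mathcal F}\xi^F$. Since $\deg_w(v)\le\lambda$, and by \eqref{eq:link}, \eqref{eq:p} and~\eqref{eq:weight}, we can take
\[
M=(1+\eta/2)^{k-2}(k-1)\lambda(i/T)^{k-2}p_i,\qquad M'=\tO(p_iq^{-\eps})+1=\tO(p_iq^{-\eps/4}).
\]
As $\eta L=o(1)$, it is very likely that, for all $i<T$ and $v\in A_i$,
\begin{align}
|C_i(v)|+1\le\big((k-1)\lambda(i/T)^{k-2}+\tfrac12\big)p_i\le(1-\eta/4)\rho_ip_iT.\label{eq:C}
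\end{align}
Given \eqref{eq:C}, condition (G2) follows from (G1).

Next we consider (G3). Since $A_0$ contains no twins, fix distinct $u,v$ that are not twins. Let $\mathcal F$ consist of the sets $F(f\cup g,z)$, one for each triple with $f\in N(u)$, $g\in N(v)$ and $z\in f\cap g$. If $u,v\in A_i$, then $|C_i(u)\cap C_i(v)|\le\sum_{F\in\mathcal F}\xi^F$.

Let $Z\subseteq\Omega$ be a possibly empty set of size at most $2k$, with underlying vertex set $Y$. Only intersecting pairs $(f,g)$ with $Y\subseteq f\cup g$ contribute to $\sum_{F\supseteq Z}\pi^{F\setminus Z}$. Those with $f\cup g=Y$ contribute $O(1)$ in total. We bound the sum of $q^{-|(f\cup g)\setminus Y|}$ over the remaining pairs, each of which is of one of the following types.
\begin{itemize}
\item[(a)] $g\not\subseteq Y\cup f$ or $f\not\subseteq Y\cup g$. By symmetry, consider the former. We have $|(f\cup g)\setminus Y|=|f\setminus Y|+|g\setminus(Y\cup f)|$, and $g$ meets $Y\cup f$. Summing over $g$ and then over $f$, we get $O(Lq^{-\eps})$ by~\eqref{eq:link}.
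\item[(b)] $f\setminus Y=g\setminus Y\ne\emptyset$ and $Y\ne\emptyset$. Since $|f|=|g|$ and $Y\subseteq f\cup g$, both $f$ and $g$ meet $Y$. There are $O(1)$ choices of $g$ for each $f$, so we get $O(q^{-\eps})$ by~\eqref{eq:link}.
\item[(c)] $f=g$ and $Y=\emptyset$. We get $|N(u)\cap N(v)|q^{-(k-1)}\le q^{-\zeta}$.
\end{itemize}
By \eqref{eq:weight} and \eqref{eq:p}, we can therefore take $M=M'=\tO(p_iq^{-\zeta})$. So it is very likely that (G3) holds for all $i<T$.

Finally we consider (G1). Let $d_j=|A_j|-|A_{j+1}|$ and $\mu_j=\rho_j|A_j|$. Write $\EE_j$ for expectation given the history before step $j$, so that $\EE_jd_j=\mu_j$. Suppose that step $j$ is good. Then $p_j/2\le\mu_j=O(Lp_j)$. The choice of $x_j$ deletes at most $\mu_j$ vertices by (G2), and the coins delete more than $2\mu_j$ vertices with probability at most $e^{-\mu_j/3}$. Put $d_j'=\min\{d_j,3\mu_j\}$. By~\eqref{eq:p}, we have $0\le\mu_j-\EE_jd_j'\le ne^{-\mu_j/3}\le1/T$, and it is very likely that $d_j'=d_j$ in every good step.

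Let $\Phi_j=(\EE_jd_j'-d_j')/p_{j+1}$ if step $j$ is good, and $\Phi_j=0$ otherwise. These are martingale differences of size $O(L)$. Since $T\ge q^\eps$, Azuma's inequality shows that very likely $|\sum_{j<i}\Phi_j|\le\eta T/10$ for all $i\le T$.

Assume that \eqref{eq:A0size} and all the very likely events above hold. If the steps before step $i$ are good, then
\[
\frac{|A_i|}{p_i}=\frac{|A_0|}{p_0}+\sum_{j<i}\frac{\mu_j-d_j}{p_{j+1}}=T\pm\Big(\frac{\eta T}5+1\Big).
\]
Thus (G1) holds, and so step $i$ is good. The claim follows by induction on $i$.
\end{proof}

Let $\mathcal G$ be the event that all steps are good, and let $I$ be distributed as $I_T$ conditioned on $\mathcal G$. Then $|I|=T$. The upper bound on $\PP(S\subseteq I)$ follows from Claim~\ref{clm:product}, with $i=T$ and $S'=\emptyset$, and Claim~\ref{clm:good}.

For the lower bound we may assume that $w(v)\ge1/n$. We have $\PP(v\in A_i)=\PP(v\in A_0)p_i/p_0$. So by (G1), \eqref{eq:A0} and Claim~\ref{clm:good},
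\[
\PP(v\in I_T)\ge\sum_{i<T}\frac{\PP(v\in A_i)-\PP(\overline{\mathcal G})}{(1+\eta/4)p_iT}\ge(1-\eta/2)w(v).
\]
Hence $\PP(v\in I)\ge\PP(v\in I_T)-\PP(\overline{\mathcal G})\ge(1-\eta)w(v)$.
\end{proof}

We will need independent sets with an exact number of vertices in each of two given sets. From now on let $s=\lfloor t/L\rfloor$.

\begin{lma}\label{lma:exact}
Let $X,Y\subseteq V$ be disjoint sets of size at least $n/(2L^{11})$, and let $b$ be an integer with $t-s\le b\le t$. Suppose that $w=\frac b{|X|}\one_X+\frac s{|Y|}\one_Y$ satisfies $\deg_w(v)\le(1-\eps/2)L$ for all $v\in V$. Then there is a random independent set $I\subseteq X\cup Y$ with $|I\cap X|=b$ and $|I\cap Y|=s$ such that
\[
\PP(v\in I)\ge(1-1/L)w(v)\qquad\text{and}\qquad\PP(S\subseteq I)\le(1+1/L)^{|S|}w^S
\]
for all $v\in V$ and all $S\subseteq V$ with $|S|\le kr$.
\end{lma}

\begin{proof}
Let $b'=b+\lceil b/L^2\rceil$ and $s'=s+\lceil s/L^2\rceil$. Define $w'$ as $w$, with $b',s'$ in place of $b,s$. Then $w\le w'\le(1+2L^{-2})w$, and $w'$ is admissible. Let $I'\subseteq X\cup Y$ be given by Lemma~\ref{lma:indep} for $w'$. By Lemma~\ref{lma:tail} with $h=B=M'=1$, it is very likely that
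\[
|I'\cap X|\le b'+4\eta t\qquad\text{and}\qquad|I'\cap Y|\le s'+4\eta t.
\]
Condition on this event. Since $|I'|=b'+s'$ and $4\eta t\le s/L^2\le b/L^2$, we have
\[
b\le|I'\cap X|\le(1+3L^{-2})b\qquad\text{and}\qquad s\le|I'\cap Y|\le(1+3L^{-2})s.
\]
Let $I$ be the union of a uniformly random $b$-subset of $I'\cap X$ and a uniformly random $s$-subset of $I'\cap Y$. Each vertex of $I'$ is kept with probability at least $1-3L^{-2}$. The nonzero values of $w$ are at least $1/n$, so the effect of the conditioning is negligible. Thus both bounds hold, even with $O(L^{-2})$ in place of $1/L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:colour}}\label{sec:colour}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
We carry out the algorithm from Section~\ref{sec:intro}. Recall that $s=\lfloor t/L\rfloor$, and set
\[
a=\lfloor t/L^4\rfloor,\qquad q_2=\lfloor q/L^7\rfloor,\qquad q_1=q-q_2,\qquad m=\lfloor n/L^{11}\rfloor.
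\]

\noindent\textbf{Step 1}
Choose a partition $V=U\cup R$ and a set $Q\subseteq R$ uniformly at random subject to
\[
|U|=q_1(t-a)+m,\qquad|R|=q_1a+q_2t-m,\qquad|Q|=\lfloor n/L^5\rfloor.
\]
Note that $|R|=(1+o(1))q_1a=(1+o(1))n/L^4$, that $|Q|=o(|R|)$ and that $q_2t=o(|Q|)$.

\smallskip
\noindent\textbf{Steps 2 and 3}
We draw the independent sets for both steps in $q$ rounds. Let $U_0=U$ and $Q_0=Q$. In round $j\in[q]$, put
\[
(X_j,b_j,Y_j)=\begin{cases}(U_{j-1},\,t-a,\,R)&\text{if }j\le q_1,\\(Q_{j-1},\,t,\,U_{j-1})&\text{if }j>q_1,\end{cases}
\qquad w_j=\frac{b_j}{|X_j|}\one_{X_j}+\frac s{|Y_j|}\one_{Y_j}.
\]
If $\deg_{w_j}(v)>(1-\eps/2)L$ for some $v$, then we \emph{abort}. Otherwise we use Lemma~\ref{lma:exact} to draw an independent set $P_j\cup R_j$, where $P_j\subseteq X_j$ has size $b_j$ and $R_j\subseteq Y_j$ has size $s$. We then set $U_j=U_{j-1}\setminus P_j$ and $Q_j=Q_{j-1}\setminus P_j$.

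The sets $P_j$ are pairwise disjoint, while the sets $R_j$ may overlap. The sizes $|U_j|$ and $|Q_j|$ do not depend on the random choices. They are at least $m$, as Lemma~\ref{lma:exact} requires. For $j\ge q_1$ the set $U_j$ equals $W:=U_{q_1}$, which has size $m$.

\begin{clm}\label{clm:abort}
It is very likely that we never abort.
\end{clm}

\begin{proof}[Proof of claim]
First condition on $U$ and $Q$. Let $K\subseteq U\cup Q$ with $|K|\le kr$. Let $E_i$ be the event that the first $i$ rounds are completed and $K\subseteq U_i\cup Q_i$. Put $\sigma_i=b_i/|X_i|=\tO(1/q)$. Given any history for which round $i$ does not abort, a vertex of $X_i$ lies in $P_i$ with probability at least $(1-1/L)\sigma_i$, and two such vertices both do so with probability at most $2\sigma_i^2$. Let $l=|K\cap U|$ if $i\le q_1$, and $l=|K\cap Q|$ otherwise. By~\eqref{eq:none},
\[
\PP(E_i)\le\PP(E_{i-1})\big(1-(1-1/L)\sigma_i\big)^l(1+2l^2\sigma_i^2)\le\PP(E_{i-1})\big((1-\sigma_i)e^{3\sigma_i/L}\big)^l.
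\]
Now $1-\sigma_i$ equals $|U_i|/|U_{i-1}|$ for $i\le q_1$ and $|Q_i|/|Q_{i-1}|$ for $i>q_1$. In particular, $\sum_i\sigma_i\le2\log(n/m)=o(L)$. Therefore
\begin{align}
\PP(E_i)\le(1+o(1))^{|K|}\Big(\frac{|U_i|}{|U|}\Big)^{|K\cap U|}\Big(\frac{|Q_i|}{|Q|}\Big)^{|K\cap Q|}.\label{eq:pool}
\end{align}

Fix $j\in[q]$, and put $w_j=0$ if we abort before round $j$. Define $\overline w_j$ by the formula for $w_j$, with $U$ and $Q$ in place of $U_{j-1}$ and $Q_{j-1}$. Let $S\subseteq V$ with $|S|\le kr$. Apply \eqref{eq:pool} with $i=j-1$, taking $K=S\cap U$ if $j\le q_1$ and $K=S\cap(U\cup Q)$ otherwise. This gives
\[
\EE(w_j^S\mid U,Q)\le(1+o(1))^{|S|}\,\overline w_j^{\,S}.
\]
Now average over $U$ and $Q$. The distribution of $\overline w_j$ is invariant under permutations of $V$, and $\overline w_j(V)\le t+s$. So $n(n-1)\cdots(n-|S|+1)\,\EE\,\overline w_j^{\,S}\le(t+s)^{|S|}$. Hence $\EE w_j^S\le\pi^{|S|}$, where $\pi=(1+o(1))/q$ does not depend on $S$.

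For $v\in V$, apply Lemma~\ref{lma:tail} with $\xi=w_j$, $B=L^{12}/q$, $h=k-1$ and $\mathcal F=N(v)$. By \eqref{eq:D1} and \eqref{eq:link}, we can take $M=(1-\eps+o(1))L$ and $M'=O(B)=\tO(1/q)$. So it is very likely that $\deg_{w_j}(v)\le(1-\eps/2)L$ for all $j$ and $v$.
\end{proof}

For $J\subseteq[q_1]$, write $R_J=\bigcup_{j\in J}R_j$.

\begin{clm}\label{clm:expand}
With probability $1-o(1)$, we never abort and the following hold.
\begin{itemize}
\item[\rm(i)] Every vertex of $W$ lies in some $R_j$ with $j>q_1$.
\item[\rm(ii)] Every $J\subseteq[q_1]$ satisfies $|R_J\setminus Q|\ge a|J|$ or $|R\setminus R_J|\le|R|/20$.
\item[\rm(iii)] Every $Z\subseteq R$ with $|Z|\le|R|/20$ meets $R_j$ for at least $|Z|/a$ indices $j\in[q_1]$.
\end{itemize}
\end{clm}

\begin{proof}[Proof of claim]
By Claim~\ref{clm:abort}, it suffices to bound the probability that all rounds are completed and one of the properties fails.

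(i) In each round $j>q_1$, a given vertex of $W$ lies in $R_j$ with conditional probability at least $s/(2m)$. So (i) fails with probability at most $me^{-q_2s/(2m)}=e^{-\Omega(L^3)}$.

(ii) Fix a nonempty $J\subseteq[q_1]$. For $j\in J$, let $V_j$ be the set of vertices of $R\setminus Q$ that lie in no $R_i$ with $i\in J$ and $i<j$. Call $j$ \emph{poor} if round $j$ is completed, $|V_j|\ge|R|/25$ and $|R_j\cap V_j|<s/50$. Condition on a history with $|V_j|\ge|R|/25$ for which round $j$ does not abort. By Lemma~\ref{lma:tail} with $h=B=M'=1$, with probability at least $1-2e^{-L^2/2}$ we have
\[
|R_j\setminus V_j|\le(1+\eta)\big((1+1/L)24s/25+r\big)\le49s/50.
\]
So $j$ is poor with conditional probability at most $2e^{-L^2/2}$. Hence at least half of the elements of $J$ are poor with probability at most $2^{|J|}(2e^{-L^2/2})^{|J|/2}$. The sum of these bounds over all nonempty $J$ is at most $\sum_{l\ge1}(4qe^{-L^2/4})^l=o(1)$.

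Suppose now that fewer than half of the elements of $J$ are poor and that $|R\setminus R_J|>|R|/20$. Since $|Q|=o(|R|)$, we have $|V_j|\ge|R|/25$ for all $j\in J$. The sets $R_j\cap V_j$ are disjoint subsets of $R_J\setminus Q$. Thus $|R_J\setminus Q|\ge s|J|/100\ge a|J|$.

(iii) Let $\sigma=s/|R|$, so that $q_1\sigma=(1+o(1))L^3$. First let $1\le|Z|\le1/\sigma$. By Bonferroni's inequality, in each round $j\le q_1$ the set $R_j$ meets $Z$ with conditional probability at least
\[
(1-1/L)\sigma|Z|-\tfrac12(1+1/L)^2\sigma^2|Z|^2\ge\sigma|Z|/3.
\]
By Chernoff's bound, this happens in fewer than $q_1\sigma|Z|/6$ rounds with probability $e^{-\Omega(L^3|Z|)}$. There are at most $n^l=e^{O(Ll)}$ sets of size $l$. So we may assume that every such $Z$ meets at least $q_1\sigma|Z|/6\ge|Z|$ of the sets $R_j$ with $j\in[q_1]$. A larger set $Z$ has a subset of size $\lfloor1/\sigma\rfloor$, and so it meets at least $q_1/7\ge|R|/(20a)$ of them. This proves (iii).
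\end{proof}

Fix an outcome as in Claim~\ref{clm:expand}. By (i), we can partition $W$ into possibly empty sets $W_j\subseteq R_j$ for $q_1<j\le q$. Add $t-|W_j|$ vertices of $P_j$ to each $W_j$. This gives $q_2$ disjoint independent $t$-sets, which cover $W$ and exactly $q_2t-m$ vertices of $Q$.

\smallskip
\noindent\textbf{Step 4}
Let $R'$ be the set of vertices of $R$ not covered by these $q_2$ sets. Then $R\setminus Q\subseteq R'$ and $|R'|=q_1a$. We claim that
\[
|R_J\cap R'|\ge a|J|\qquad\text{for all }J\subseteq[q_1].
\]
By (ii), we may assume that $Z=R'\setminus R_J$ has size at most $|R|/20$. Since $Z$ meets no $R_j$ with $j\in J$, property (iii) gives $|Z|\le a(q_1-|J|)$. Hence $|R_J\cap R'|=q_1a-|Z|\ge a|J|$, as claimed.

By Hall's theorem, applied to $a$ copies of each index $j\in[q_1]$, there are disjoint $a$-sets $R_j'\subseteq R_j\cap R'$. The sets $P_j\cup R_j'$ with $j\in[q_1]$ are independent $t$-sets that partition $(U\setminus W)\cup R'$. Together with the previous $q_2$ sets, they partition $V$.
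\end{proof}

\section{Lower bounds on $t^k(n,t)$}\label{sec:lower}

In this section and the next, asymptotic notation refers to $t\to\infty$ with $k$ and $\gamma$ fixed. Following~\cite{KMV,LZ}, we blow up a random $k$-graph and add a few extra edges.

\begin{proof}[Proof of Proposition~\ref{prp:lower}]
Let $m=t^{k-1}\lceil\log t\rceil$ and $\gamma'=2^{-k}\gamma$. For an integer $u$ with $t/3\le u\le t$, set $p=(k(k-2)+\gamma')\binom{u-1}{k-1}^{-1}\log t$. Make each $k$-subset of $[m]$ an edge independently with probability $p$. The expected number of independent $u$-sets is at most
\[
\binom mu e^{-p\binom uk}\le\exp\Big(u\log\frac{em}u-u\Big(k-2+\frac{\gamma'}k\Big)\log t\Big)=o(1).
\]
Since $pm=\Theta(\log^2t)$, Chernoff's bound shows that with probability $1-o(1)$ all codegrees are at most $(1+o(1))pm$. So there is a $k$-graph $G_0$ on $[m]$ with no independent $u$-set and $\Delta_{k-1}(G_0)\le(1+o(1))pm$. For $u=t$, the complement of $G_0$ proves the second assertion.

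Now let $u=t-k^2$ if $k$ is even and $u=\lfloor t/2\rfloor$ if $k$ is odd. Let $n\ge tm$, and split $n$ vertices into classes $V_1,\dots,V_m$ as equally as possible. Let the edges of $G$ be the $k$-sets that
\begin{itemize}
\item[(a)] have one vertex in each of $V_{i_1},\dots,V_{i_k}$ for some edge $i_1\dots i_k$ of $G_0$, or
\item[(b)] meet no class in exactly one vertex.
\end{itemize}
A vertex that completes a $(k-1)$-set $S$ to an edge of type (b) lies in a class meeting $S$. Hence
\[
\Delta_{k-1}(G)\le(\Delta_{k-1}(G_0)+k-1)\lceil n/m\rceil\le(1+o(1))pn.
\]

Let $I$ be independent in $G$. It meets fewer than $u$ classes by (a), and each of them in at most $k-1$ vertices by (b). If $k$ is even, or if $k$ is odd and some class contains at least three vertices of $I$, then (b) shows that fewer than $k/2$ classes contain more than one vertex of $I$. In this case $|I|<u+k^2$. Otherwise $k$ is odd and $|I|<2u$. Thus $|I|<t$. So the complement of $G$ contains no $K_t^k$, while its minimum codegree is $n-k+1-\Delta_{k-1}(G)\ge(1-(1+o(1))p)n$. The first assertion follows from the choice of $u$.
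\end{proof}

\section{$K_t^k$-factors for large $t$}\label{sec:factors}

To deduce Theorem~\ref{thm:main}, we split the vertex set into parts of size at most $t^{k-1}\log^2t$. Repeated random halving of this kind was used by Alon, Krivelevich and Sudakov~\cite{AKS}. For a single clique, Lo and Zhao~\cite{LZ} likewise pass to a subset of size polynomial in $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\gamma<1$. Let $\beta=(k-2-\gamma)\binom{t-1}{k-1}^{-1}\log t$, and let $G$ be the complement of $H$. Then $\Delta_{k-1}(G)\le\beta n$, and we must partition $V(G)$ into independent $t$-sets. Put
\[
n_1=t^{k-1}\log^2t,\qquad\theta(m)=\sqrt{\frac{9k\log m}{\beta m}}.
\]
For $m\ge n_1$, the function $\theta$ is decreasing and satisfies $\theta(3m/2)\le0.9\,\theta(m)$. Also $\theta(n_1)=O(1/\log t)$.

Suppose that $X\subseteq V(G)$ has size $m>n_1$ with $t\mid m$, and that the induced $k$-graph $G[X]$ satisfies $\Delta_{k-1}(G[X])\le\beta'm$ for some $\beta'\ge\beta$. Split $X$ uniformly at random into sets $X_1$ and $X_2$ with $|X_1|=t\lfloor m/(2t)\rfloor$. Both sizes are multiples of $t$ lying in $[m/3,2m/3]$. For a fixed $(k-1)$-subset of $X$, the number of vertices of $X_i$ completing it to an edge is hypergeometric with mean at most $\beta'|X_i|$. It exceeds $(1+\theta(m))\beta'|X_i|$ with probability at most $e^{-\theta(m)^2\beta m/9}=m^{-k}$. By the union bound, some split satisfies
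\[
\Delta_{k-1}(G[X_i])\le(1+\theta(m))\beta'|X_i|\qquad\text{for }i=1,2.
\]

Starting from $V(G)$, split in this way until every part has size at most $n_1$. Along the chain of splits leading to any one part, the values of $\theta$ sum to at most $10\,\theta(n_1)=o(1)$. So every final part induces a $k$-graph $G'$ whose order $m$ satisfies $t\mid m$, $m\le n_1$ and $\Delta_{k-1}(G')\le(1+o(1))\beta m$. It remains to partition each such $G'$.

This is trivial if $G'$ has no edges. Otherwise $m\ge1/(2\beta)$, and so $q=m/t$ satisfies $q=t^{k-2+o(1)}$. Let $\eps=\gamma/(2k)$, and note that $q^\eps\le t\le q^{1/\eps}$. For $1\le j\le k-1$, double counting gives
\[
\Delta_j(G')\le\frac1{k-j}\binom m{k-1-j}\Delta_{k-1}(G')\le(1+o(1))\frac{\beta(qt)^{k-j}}{(k-j)!}.
\]
For $j=1$ the right side is
\[
(k-2-\gamma+o(1))\,q^{k-1}\log t=\Big(1-\frac\gamma{k-2}+o(1)\Big)q^{k-1}\log q,
\]
which gives~\eqref{eq:D1}. For $j\ge2$ it is $O(q^{k-j}\log t/t)$. This gives~\eqref{eq:Dj}, because $t=q^{1/(k-2)+o(1)}$ and $\eps<1/(2k)$. Finally, $\Delta_{k-1}(G')=O(\beta n_1)=O(\log^3t)$, which gives~\eqref{eq:Dk}. Theorem~\ref{thm:colour} now partitions $V(G')$ into independent $t$-sets.
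\end{proof}

\section{Remarks on Theorem~\ref{thm:colour}}\label{sec:remarks}

Linear $k$-graphs satisfy \eqref{eq:Dj} and \eqref{eq:Dk} automatically, which gives our colouring result.

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $q=\lfloor(1+\gamma)((k-1)\Delta/\log\Delta)^{1/(k-1)}\rfloor$ and $t=q^{\lceil kC\rceil}$. As $\Delta\to\infty$, we have $q^{k-1}\log q=((1+\gamma)^{k-1}+o(1))\Delta$. Hence, for a sufficiently small $\eps=\eps(k,\gamma,C)>0$, both \eqref{eq:D1} and $q^\eps\le t\le q^{1/\eps}$ hold. Since $\Delta\le q^k$, we have $|V(G)|\le qt$. Add isolated vertices until there are exactly $qt$ vertices, and apply Theorem~\ref{thm:colour} to get $\chi(G)\le q$. A Steiner triple system of order $n$ is a linear $3$-graph with $\Delta=(n-1)/2$, so the last assertion follows.
\end{proof}

\section{Closing remarks}

Theorem~\ref{thm:main} needs $t$ to be large in terms of $k$, so it does not improve the bounds of~\cite{LM} for small cliques such as $K_{k+1}^k$. For large $t$, the leading constant remains undetermined.

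\begin{qns}
Does $\frac{\binom{t-1}{k-1}}{\log t}\liminf_{n\to\infty}\big(1-t^k(n,t)/n\big)$ converge as $t\to\infty$? If so, where in the interval $[k-2,C_k]$ is the limit?
\end{qns}

The value $k-2$ is where our process runs out of vertices. If $\Delta_1(G)$ is close to $q^{k-1}\log q$, then only $tq^{o(1)}$ vertices remain available after $t$ steps. The same gap of a factor $k$ is open for hypergraphs of girth at least $5$ (see~\cite{DMV}), and it is the analogue of the factor $2$ gap for independent sets in triangle-free graphs. Raising the constant is therefore likely to need a different method.

\end{document}
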